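\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ut}{{\tilde u}}
\newcommand{\vt}{{\tilde v}}
\newcommand{\lint}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A short proof of the functional central limit theorem in equilibrium
for customers joining the shortest of several queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{small}
\noindent
{\bf Abstract}.
In a network of $N$ exponential servers, each arriving customer inspects $L$
queues at random and enters the shortest. Graham proved that, in equilibrium,
the fluctuations of the fractions of queues of length at least $k$ converge to
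a stationary Ornstein-Uhlenbeck (OU) process, in a weighted Hilbert space with
its weak topology. We give a short direct proof. The drift of the fluctuations
is written exactly as a random birth and death matrix acting on them, and all
these matrices are dissipative for one weighted $\ell_1$ norm. Stationarity over
one unit of time then bounds the second moment of the fluctuations, and the
theorem reduces to the martingale central limit theorem (CLT) in finite
dimension. The convergence is obtained for the norm topology, and for a wider
range of weights.

\noindent
\end{small}
\bigskip\hrule

\section{Introduction}

\subsection{Preliminaries}

Fix $L\ge1$ and rates $\alpha,\beta>0$ with $\rho=\alpha/\beta<1$. The network of
size $N\ge L$ has $N$ queues with unlimited waiting room, each with one
exponential server of rate $\beta$. It is fed by a Poisson stream of rate
$N\alpha$. A new customer draws $L$ queues uniformly without replacement and
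enters a shortest one among them, breaking ties at random. All these sources of
randomness are independent.

The vector $X^N=(X^N_i)_{1\le i\le N}$ of queue lengths is an irreducible
positive recurrent Markov chain, see \cite{VDK,Graham00}. Its invariant law is
unique, hence exchangeable. {\em Throughout, $X^N$ is stationary.} We set
\[
R^N_t(k)=\frac1N\,\mathrm{Card}\{i: X^N_i(t)\ge k\}\,,\qquad k\in\NN\,.
\]
For large $N$ the drift of $R^N$ is close to $F(R^N)$, where
\[
F(v)(k)=\alpha\bigl(v(k-1)^L-v(k)^L\bigr)-\beta\bigl(v(k)-v(k+1)\bigr)\,,
\qquad k\ge1\,.
\]
The sequence $\ut$ defined by $\ut(0)=1$ and $\ut(k+1)=\rho\,\ut(k)^L$ satisfies
$F(\ut)=0$. Our subject is the stationary fluctuation process
\[
Z^N=\sqrt N\,(R^N-\ut)\,.
\]

\subsection{Previous results: limit theorems and error bounds}

The law of large numbers $R^N\to\ut$ goes back to Vvedenskaya, Dobrushin and
Karpelevich~\cite{VDK} and Mitzenmacher~\cite{Mitz}, and was extended to path
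space by Graham~\cite{Graham00}. The functional CLT for $Z^N$ is the main result
of Graham~\cite{Graham05} (Theorem~2.14 in the arXiv version).

To our knowledge, the proof in \cite{Graham05} and in its preliminary version
\cite{Graham03} is the only one available. It starts from a CLT for transient
regimes, which rests on tightness criteria in non-metrizable spaces. It then
shows that $\dot u=F(u)$ is globally exponentially stable in a Hilbert norm, by
means of monotonicity, comparison with linear systems, the Karlin-McGregor
spectral decomposition and van Doorn's criteria for a spectral gap. Finally it
reaches the invariant laws by iterating finite-horizon bounds from well-chosen
initial states and letting time go to infinity.

Later work on the equilibrium has given error bounds. Luczak and
McDiarmid~\cite{LM} obtain concentration and quantitative chaos by coupling.
Ying~\cite{Ying} bounds the mean square error for $L=2$ by $1/N$ up to
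logarithmic factors, and Gast~\cite{Gast} shows that expected values are
accurate to order $1/N$, both by Stein's method. These works concern moments and
marginal laws rather than the limit process.

Several of our tools have antecedents. Weighted $\ell_1$ norms with recursively
chosen weights were used for $\dot u=F(u)$ by Mitzenmacher (\cite{Mitz},
Theorem~3.6), and again in \cite{Ying}. Lemma~\ref{contr} is an operator form of
that idea, and is a logarithmic norm bound of the kind used by
Zeifman~\cite{Zeifman} for birth and death processes with varying rates. Barbour
and Luczak~\cite{BL1,BL2} use variation of constants in weighted $\ell_1$ spaces
to prove limit theorems on bounded time intervals. Lemma~\ref{tails} is a
comparison with independent queues in the spirit of Turner~\cite{Turner}, and
its first bound is in \cite{VDK}. The martingale decomposition in
Section~\ref{decomp} is the usual one, as in \cite{Graham05}. Whatever we need
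from these sources is proved below.

\subsection{The outline of this paper}

We never leave the stationary regime and never solve $\dot u=F(u)$. The drift
factorizes as $F(v)=A(v)(v-\ut)$, and there are constants $\kappa>\gamma>0$ and a
norm for which $\|A(v)+\kappa I\|\le\kappa-\gamma$ for every $v$. We apply the
integrating factor $\ee^{\kappa t}$ to $Z^N$ on $[0,1]$. Since this factor is a
deterministic scalar, the noise can be estimated one coordinate at a time. Since
$Z^N_0$ and $Z^N_1$ have the same law, the quantity
$\mu=(\EE\|Z^N_0\|^2)^{1/2}$ then satisfies
\[
\ee^\kappa\mu\le\mu+(\ee^\kappa-1)(1-\gamma/\kappa)\,\mu+C\,,
\]
and so is bounded in $N$. It follows that $Z^N$ solves a stable linear equation
up to an error of order $N^{-1/2}$, and the CLT is inherited from the driving
martingale.

Section~\ref{results} states the results. Section~\ref{linear} treats the
matrices $A(v)$ and the OU process, Section~\ref{stails} bounds the tails of the
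queue lengths, and Section~\ref{sclt} proves the moment bound and the CLT.
Beyond standard stochastic calculus and weak convergence, we quote only the
martingale CLT in $\RR^n$.

\section{The functional central limit theorem}
\label{results}

\subsection{Preliminaries}

As in \cite{Graham05}, $L_2(g_\theta)$ and $\ell_1(g_\eta)$ are the spaces of real
sequences $x$ with $x(0)=0$ for which, respectively,
\[
\|x\|_{L_2(g_\theta)}^2=\sum_{k\ge1}\theta^{-k}x(k)^2<\infty\,,
\qquad
\|x\|_{\ell_1(g_\eta)}=\sum_{k\ge1}\eta^{-k}|x(k)|<\infty\,.
\]
There are continuous inclusions, the second by the Cauchy-Schwarz inequality,
\begin{equation}
\label{incl}
\ell_1(g_\eta)\subset L_2(g_{\eta^2})\subset\ell_1(g_{\eta'})\,,
\qquad 0<\eta<\eta'\,.
\end{equation}
Let $\eta_*=\sqrt\rho$ if $L=1$ and $\eta_*=\rho$ if $L\ge2$. In both cases
$\eta_*\ge\rho$ and $\ut(k)\le\rho^{-1}\eta_*^{2k}$. We fix
\[
\eta_*<\eta<1\,,\qquad \eta_*/\eta<\delta<1\,,\qquad E=\ell_1(g_\eta)\,.
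\]
The letter $C$ stands for finite constants depending only on
$\alpha,\beta,L,\eta,\delta$. The projection $P_n$ keeps the coordinates
$1,\dots,n$ of a sequence and sets the others to $0$.

\subsection{The drift and the Ornstein-Uhlenbeck process}

For $v$ in $[0,1]^\NN$ define the slopes $a_v$ and the tridiagonal operator $A(v)$ by
\begin{align*}
a_v(k)&=\alpha\sum_{i=0}^{L-1}v(k)^i\,\ut(k)^{L-1-i}\,,\\
A(v)x(k)&=a_v(k-1)x(k-1)-(a_v(k)+\beta)x(k)+\beta x(k+1)\,,\qquad k\ge1\,.
\end{align*}
Since $\alpha(v(k)^L-\ut(k)^L)=a_v(k)(v(k)-\ut(k))$ and $F(\ut)=0$, we have
\begin{equation}
\label{secant}
F(v)=A(v)(v-\ut)\qquad\mbox{whenever } v(0)=1\,.
\end{equation}
The linearization of $F$ at $\ut$ is $\lint=A(\ut)$, for which
$a_\ut(k)=\beta L\rho^{L^k}$. Let $\kappa=\alpha L+\beta$.

\begin{lem}
\label{contr}
There exist $\gamma>0$ and weights $w(k)\ge1$, $k\ge1$, with $\eta^kw(k)$ bounded
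away from $0$ and $\infty$, such that the norm $\|x\|=\sum_{k\ge1}w(k)|x(k)|$ on
$E$ and its operator norm satisfy
\[
\|A(v)+\kappa I\|\le\kappa-\gamma\quad\mbox{for all } v\in[0,1]^\NN\,,
\qquad
\|\ee^{\lint t}\|\le\ee^{-\gamma t}\quad\mbox{for all } t\ge0\,.
\]
\end{lem}

From now on the separable Banach space $E$ carries this equivalent norm. Let
$B(0)=0$, and let $B(k)$, $k\ge1$, be independent centered Brownian motions with
variances $\vt(k)=2\beta(\ut(k)-\ut(k+1))$ per unit time. The limit equation is
\begin{equation}
\label{sde}
Z_t=Z_0+\int_0^t\lint Z_s\,ds+B_t\,,\qquad t\ge0\,.
\end{equation}

\begin{thm}
\label{ou}
Equation~(\ref{sde}) has a stationary solution $Z$, which is Gaussian and has
continuous paths in $E$. The law of $Z_0$ is that of
$\int_0^\infty\ee^{\lint t}dB_t$, centered with covariance matrix
$\int_0^\infty\ee^{\lint t}\mathrm{diag}(\vt)\ee^{\lint^*t}dt$. In
$L_2(g_{\eta^2})$, and a fortiori in $E$, this is the only invariant law, and
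every stationary solution has the law of $Z$.
\end{thm}

\subsection{Invariant law bounds and the CLT}

\begin{lem}
\label{tails}
For $N\ge L$ and $k\ge1$ we have $\EE R^N_0(k)\le\rho^k$. If $L\ge2$, then
moreover $\EE R^N_0(k)\le(2k-1)\rho^{2k-1}$.
\end{lem}

The second bound is what allows us to reach $L_2(g_\rho)$ when $L\ge2$.

\begin{lem}
\label{moment}
We have $\sup_{N\ge L}\EE\|Z^N_0\|^2<\infty$.
\end{lem}

\begin{thm}
\label{main}
As $N\to\infty$, the processes $Z^N$ converge in law in the Skorokhod space
$\DD(\RR_+,E)$ to the stationary OU process $Z$, and $Z^N_0$ converges in law in
$E$ to $Z_0$. The same convergences hold with $L_2(g_\theta)$ in place of $E$,
for its norm topology and for its weak topology, whenever
\[
\rho^2<\theta<1\quad\mbox{if } L\ge2\,,
\qquad\qquad
\rho<\theta<1\quad\mbox{if } L=1\,.
\]
\end{thm}

Graham's theorem is the case of the weak topology, with $\theta=\rho$ if $L\ge2$
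and $\rho<\theta<1$ if $L=1$.

\section{The properties of $A(v)$ and $\lint$}
\label{linear}

\subsection{Proof of Lemma~\ref{contr} (a common contracting norm)}

In the sum defining $a_v(k)$, the last term is at most $1$ and the others are at
most $\ut(k)$. Hence
\[
0\le a_v(k)\le\alpha\bigl(1+(L-1)\ut(k)\bigr)\le\alpha L\,.
\]
Set $w(0)=0$ and $w(k)=\Delta(1)+\cdots+\Delta(k)$, where
\[
\Delta(1)=1\,,\qquad
\Delta(k+1)=\frac{\Delta(k)}{\eta\,\bigl(1+(L-1)\ut(k)\bigr)}\,.
\]
Then $a_v(k)\Delta(k+1)\le(\alpha/\eta)\Delta(k)$. Since $\ut$ is summable and
$\eta<1$, both $\eta^k\Delta(k)$ and $\eta^kw(k)$ are bounded away from $0$ and
$\infty$. Since $\eta>\rho$,
\[
\gamma:=(\beta-\alpha/\eta)\inf_{k\ge1}\Delta(k)/w(k)>0\,.
\]
The matrix $A(v)+\kappa I$ has nonnegative entries, and the $w$-weighted sum of
its $k$-th column is
\begin{align*}
&\beta w(k-1)+(\kappa-\beta-a_v(k))w(k)+a_v(k)w(k+1)\\
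&\qquad=\kappa w(k)-\beta\Delta(k)+a_v(k)\Delta(k+1)\le(\kappa-\gamma)w(k)\,.
\end{align*}
This is the first bound. The second follows from
$\ee^{\lint t}=\ee^{-\kappa t}\ee^{(\lint+\kappa I)t}$.

\subsection{Proof of Theorem~\ref{ou} (the stationary OU process)}

For a c\`adl\`ag path $m$ in $E$ with $m_0=0$, variation of constants applied to
$z-m$ shows that the equation $z_t=z_0+\int_0^t\lint z_s\,ds+m_t$ has the unique
solution
\begin{equation}
\label{voc}
z_t=\ee^{\lint t}z_0+\Phi_t(m)\,,\qquad
\Phi_t(m):=m_t+\int_0^t\lint\ee^{\lint(t-s)}m_s\,ds\,.
\end{equation}
The map $\Phi$ is linear, sends continuous paths to continuous paths, and by
Lemma~\ref{contr}
\begin{equation}
\label{phi}
\|\Phi_t(m)\|\le\bigl(1+\|\lint\|/\gamma\bigr)\sup_{s\le t}\|m_s\|\,.
\end{equation}

We have $w(k)\vt(k)^{1/2}\le C\delta^k$, so Doob's inequality in each coordinate gives
\begin{equation}
\label{btail}
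\EE\sum_{k>n}w(k)\sup_{t\le T}|B_t(k)|\le C\sqrt T\,\delta^n\,,\qquad n\ge0\,.
\end{equation}
In particular $B$ has continuous paths in $E$ and $\EE\|B_t\|\le C\sqrt t$. Extend
$B$ to a two-sided Brownian motion and set
\[
Z_t=\int_0^\infty\lint\ee^{\lint s}(B_{t-s}-B_t)\,ds
=B_t+\int_{-\infty}^t\lint\ee^{\lint(t-s)}B_s\,ds\,.
\]
The integrals converge absolutely, $\EE\|Z_0\|<\infty$, and the two expressions
agree because $\int_0^\infty\lint\ee^{\lint s}ds=-I$. The first shows that $Z$ is
stationary and Gaussian, with $Z_0$ independent of $(B_t)_{t\ge0}$. The second,
split at $s=0$, reads $Z_t=\ee^{\lint t}Z_0+\Phi_t(B)$, so $Z$ is continuous and
solves (\ref{sde}). Integration by parts gives
$Z_0=\int_0^\infty\ee^{\lint s}d(-B_{-s})$, whence the covariance.

Let $Z'$ be any solution in $L_2(g_{\eta^2})$, and take $\eta<\eta'<1$. By
(\ref{incl}), it is also a solution in $\ell_1(g_{\eta'})$. In that space,
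(\ref{voc}) and Lemma~\ref{contr} for $\eta'$ yield
$Z'_t-\Phi_t(B)=\ee^{\lint t}Z'_0\to0$ a.s.\ as $t\to\infty$. The same is true
for the stationary process $Z$. Therefore the finite-dimensional laws of the
coordinates of $(Z'_{n+t})_{t\ge0}$ converge to those of $Z$ as $n\to\infty$, which
proves both uniqueness statements.

\section{The tails of the queue lengths}
\label{stails}

\subsection{A balance identity}

Write $X=X^N(0)$, and let $\mathcal{G}$ be the generator of $X^N$, whose total
jump rate is bounded. Let $h\ge0$ be a function on $\NN^N$ which changes by a
bounded amount in any transition. Stationarity gives
$\EE\,\mathcal{G}(h\wedge c)(X)=0$ for every constant $c$, and dominated
convergence as $c\to\infty$ gives $\EE\,\mathcal{G}h(X)=0$. In words, the mean
rates of increase and of decrease of $h$ are equal.

\subsection{Proof of Lemma~\ref{tails} (one queue, then two)}

For $k\ge0$ take $h(x)=\sum_i(x_i-k)^+$. It increases by $1$ when a customer
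draws only queues of length at least $k$. It decreases by $1$ at a departure from
a queue of length at least $k+1$. By balance and exchangeability,
\begin{equation}
\label{flux}
\PP(X_1\ge k+1)=\rho\,\PP(X_1\ge k,\dots,X_L\ge k)\,.
\end{equation}
Hence $\EE R^N_0(k)=\PP(X_1\ge k)\le\rho^k$ by induction.

Now let $L\ge2$. For $n\ge0$ put $s(n)=\PP(X_1+X_2\ge n)$ and take
$h(x)=\sum_{i<j}(x_i+x_j-n)^+$. An arrival at queue $i$ raises $h$ by
\[
c_i(x)=\mathrm{Card}\{j\ne i:x_i+x_j\ge n\}\,.
\]
If $x_i\le x_{i'}$ with $i\ne i'$, then $c_i(x)\le c_{i'}(x)$. Indeed, the pair
$\{i,i'\}$ is counted in both or in neither, and any other $j$ counted for $i$ is
counted for $i'$. The queue which a customer enters is no longer than the first
one drawn, and that one is uniform. Thus the mean rate of increase of $h$ is at
most $N(N-1)\alpha\,s(n)$.

A departure from a nonempty queue $i$ lowers $h$ by
$\mathrm{Card}\{j\ne i:x_i+x_j\ge n+1\}$. Thus the mean rate of decrease is
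\[
N(N-1)\beta\,\PP(X_1\ge1,\,X_1+X_2\ge n+1)
\ge N(N-1)\beta\bigl(s(n+1)-\PP(X_2\ge n+1)\bigr)\,.
\]
Balance gives $s(n+1)\le\rho s(n)+\rho^{n+1}$, and $s(0)=1$, so that
$s(n)\le(n+1)\rho^n$. Returning to (\ref{flux}), we get
$\PP(X_1\ge k+1)\le\rho\,s(2k)\le(2k+1)\rho^{2k+1}$, as required.

\section{Moment estimates and the functional CLT in equilibrium}
\label{sclt}

\subsection{The martingale decomposition}
\label{decomp}

For $x\in\{0,1/N,\dots,1\}$, the probability of drawing $L$ queues within a given
set of $Nx$ queues is
\[
p_N(x)=x\prod_{i=1}^{L-1}\Bigl(\frac{Nx-i}{N-i}\Bigr)^+.
\]
The $i$-th factor lies in $[0,1]$ and between $x-i/N$ and $x$, so
\begin{equation}
\label{repl}
0\le\varepsilon_N(x):=x^L-p_N(x)\le L^2x/N\,.
\end{equation}
A transition changes only one coordinate of $R^N$. In state $r$, coordinate
$k\ge1$ moves by $\pm1/N$ at rate $Nq_k^\pm(r)$, where
\[
q_k^+(r)=\alpha\bigl(p_N(r(k-1))-p_N(r(k))\bigr)\,,\qquad
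q_k^-(r)=\beta\bigl(r(k)-r(k+1)\bigr)\,.
\]
Dynkin's formula and (\ref{secant}) give
\begin{equation}
\label{zeq}
Z^N_t=Z^N_0+\int_0^t\bigl(A(R^N_s)Z^N_s+G^N_s\bigr)\,ds+M^N_t\,,
\end{equation}
where $G^N_s(k)=\alpha\sqrt N\,\bigl(\varepsilon_N(R^N_s(k))-\varepsilon_N(R^N_s(k-1))\bigr)$.
The $M^N(k)$ are orthogonal square-integrable martingales starting at $0$, with
jumps of size $N^{-1/2}$ and brackets
\begin{equation}
\label{bracket}
\langle M^N(k)\rangle_t=\int_0^t(q_k^++q_k^-)(R^N_s)\,ds\,,
\qquad (q_k^++q_k^-)(r)\le(\alpha+\beta)\,r(k-1)\,.
\end{equation}
On a bounded time interval $R^N$, $G^N$ and $M^N$ have finitely many nonzero
coordinates, and $\ut\in E$, so (\ref{zeq}) is an identity between c\`adl\`ag
paths in $E$.

For a random sequence $\xi$ write $\|\xi\|_2=(\EE\|\xi\|^2)^{1/2}$. Minkowski's
inequality and Lemma~\ref{tails} give, respectively,
\begin{equation}
\label{mink}
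\|\xi\|_2\le\sum_{k\ge1}w(k)\bigl(\EE\,\xi(k)^2\bigr)^{1/2}\,,
\qquad
w(k)\bigl(\EE R^N_s(k-1)\bigr)^{1/2}\le C\delta^k\,.
\end{equation}
Now $R^N_s(k)^2\le R^N_s(k-1)^2\le R^N_s(k-1)$, and
$|G^N_s(k)|\le CN^{-1/2}R^N_s(k-1)$ by (\ref{repl}). Hence
\begin{equation}
\label{apriori}
\|Z^N_0\|_2<\infty\,,\qquad \|G^N_s\|_2\le CN^{-1/2}\,.
\end{equation}
Finally, (\ref{bracket}), (\ref{mink}) and Doob's inequality give the analogue of
(\ref{btail}),
\begin{equation}
\label{mtail}
\EE\sum_{k>n}w(k)\sup_{t\le T}|M^N_t(k)|\le C\sqrt T\,\delta^n\,.
\end{equation}

\subsection{Proof of Lemma~\ref{moment} (the invariant law bound)}

Integration by parts in each coordinate of (\ref{zeq}) yields
\[
\ee^\kappa Z^N_1=Z^N_0+\int_0^1\ee^{\kappa s}\bigl(A(R^N_s)+\kappa I\bigr)Z^N_s\,ds
+\int_0^1\ee^{\kappa s}G^N_s\,ds+\int_0^1\ee^{\kappa s}\,dM^N_s\,.
\]
The $k$-th coordinate of the last term has second moment at most
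$C\,\EE R^N_0(k-1)$, by (\ref{bracket}). By (\ref{mink}) and (\ref{apriori}), the
last two terms therefore have $\|\cdot\|_2$ norm at most $C$. The number
$\mu=\|Z^N_s\|_2$ is finite and does not depend on $s$. Taking $\|\cdot\|_2$ norms
and applying Lemma~\ref{contr} to each realization of $R^N_s$, we obtain
\[
\ee^\kappa\mu\le\mu+\frac{\ee^\kappa-1}{\kappa}\,(\kappa-\gamma)\,\mu+C\,,
\]
that is, $(\ee^\kappa-1)\gamma\mu\le C\kappa$.

\subsection{The functional CLT: Proof of Theorem~\ref{main}}

\subsubsection*{Linearization}

The $k$-th coordinate of $(A(R^N_s)-\lint)Z^N_s$ is $y(k-1)-y(k)$, where
\[
y(k)=\bigl(a_{R^N_s}(k)-a_\ut(k)\bigr)Z^N_s(k)\,,
\qquad
|y(k)|\le\alpha L^2N^{-1/2}Z^N_s(k)^2\,.
\]
Since $w(k+1)\le Cw(k)$ and $|Z^N_s(k)|\le\|Z^N_s\|$, this vector has norm at most
$CN^{-1/2}\|Z^N_s\|^2$. By Lemma~\ref{moment} and (\ref{apriori}), we can rewrite
(\ref{zeq}) as
\begin{equation}
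\label{lineq}
Z^N_t=Z^N_0+\int_0^t\lint Z^N_s\,ds+M^N_t+\int_0^tD^N_s\,ds\,,
\qquad \EE\|D^N_s\|\le CN^{-1/2}\,.
\end{equation}

\subsubsection*{Convergence of finitely many martingales}

We use the following case of the martingale CLT (Ethier and Kurtz~\cite{EK},
Chapter~7, Theorem~1.4). Consider a sequence of square-integrable martingales in
$\RR^n$ starting at $0$, with jumps bounded by constants tending to $0$. Suppose
that their bracket matrices are continuous and converge in probability at each
time $t$ to $t\Sigma$, for a constant matrix $\Sigma$. Then the martingales
converge in law in $\DD(\RR_+,\RR^n)$ to the Brownian motion with covariance
$\Sigma$.

Here the cross brackets vanish. Moreover
\[
\vt(k)=\alpha\bigl(\ut(k-1)^L-\ut(k)^L\bigr)+\beta\bigl(\ut(k)-\ut(k+1)\bigr)\,,
\]
so (\ref{repl}), (\ref{bracket}) and Lemma~\ref{moment} give
$\EE|\langle M^N(k)\rangle_t-\vt(k)t|\le CtN^{-1/2}$. Thus $P_nM^N$ converges in
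law to $P_nB$ for each $n$. Set
\[
\Psi^n(m)=\bigl(\Phi_{n+t}(P_nm)\bigr)_{t\ge0}\,.
\]
Skorokhod convergence to a continuous path is locally uniform. By (\ref{phi}) and
the continuous mapping theorem, for each $n$,
\begin{equation}
\label{cvn}
\Psi^n(M^N)\longrightarrow\Psi^n(B)\quad\mbox{in law in } \DD(\RR_+,E)\,.
\end{equation}

\subsubsection*{Conclusion}

Solving (\ref{lineq}) by (\ref{voc}), we find
\[
Z^N_{n+t}-\Psi^n_t(M^N)=\ee^{\lint(n+t)}Z^N_0
+\Phi_{n+t}\Bigl(M^N-P_nM^N+\int_0^\cdot D^N_s\,ds\Bigr)\,.
\]
Lemmas~\ref{contr} and \ref{moment}, with (\ref{phi}), (\ref{mtail}) and
(\ref{lineq}), give
\begin{equation}
\label{approx}
\EE\sup_{t\le T}\bigl\|Z^N_{n+t}-\Psi^n_t(M^N)\bigr\|
\le C\Bigl(\ee^{-\gamma n}+\sqrt{n+T}\,\delta^n+(n+T)N^{-1/2}\Bigr)\,.
\end{equation}
By (\ref{btail}), the same bound without its last term holds for
$Z_{n+t}-\Psi^n_t(B)$.

The usual metric $d$ on $\DD(\RR_+,E)$ (\cite{EK}, Chapter~3, Section~5)
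satisfies
\[
d(x,x')\le\int_0^\infty\ee^{-T}\sup_{t\le T}\|x_t-x'_t\|\,dT\,.
\]
Let $f$ be bounded and $1$-Lipschitz for $d$. By stationarity, shifting time by
$n$ changes neither $\EE f(Z^N)$ nor $\EE f(Z)$. Hence (\ref{cvn}) and
(\ref{approx}) yield
\[
\limsup_{N\to\infty}\bigl|\EE f(Z^N)-\EE f(Z)\bigr|
\le C\bigl(\ee^{-\gamma n}+\sqrt{n+1}\,\delta^n\bigr)\,.
\]
Letting $n\to\infty$ proves that $Z^N$ converges in law to $Z$ in $\DD(\RR_+,E)$.
Evaluation at time $0$ is continuous, so $Z^N_0$ converges in law to $Z_0$.

Finally, for $\theta$ as in the theorem, $\eta=\sqrt\theta$ lies in $(\eta_*,1)$.
By (\ref{incl}), the norm of $L_2(g_\theta)$ is dominated by a multiple of the
norm of $E$, and so is each of the seminorms defining its weak topology. The
inclusion of $\DD(\RR_+,E)$ in $\DD(\RR_+,L_2(g_\theta))$ is therefore continuous
for the Skorokhod topology built on either the norm or the weak topology (the
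latter is defined in Jakubowski~\cite{Jak}). Convergence in law carries over, and
Theorem~\ref{ou} identifies the limit as the unique stationary OU process in
$L_2(g_\theta)$. This completes the proof of Theorem~\ref{main}.

\end{document}
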